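\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\med}{med}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rng}[2]{(#1\!:\!#2)}
\newcommand{\Ul}{U^{(l)}}\newcommand{\Ui}{U^{(i)}}\newcommand{\Uh}{U^{(h)}}
\newcommand{\Xl}{X^{(l)}}\newcommand{\Xm}{X^{(i)}}\newcommand{\Xh}{X^{(h)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A One-Site Recursion for the Discrete-Time Facilitated Totally
Asymmetric Simple Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the discrete-time facilitated totally asymmetric simple exclusion process
(F-TASEP) on $\Z$, each time step replaces every string $110$ by $101$.
Goldstein, Lebowitz, and Speer proved that any configuration of density
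$\rho\notin\{0,1/2,2/3,1\}$ converges in a suitable moving frame, and they
identified the limit. We give a short proof of this theorem, deriving all three
density regimes from one recursion for the height at a single site. The
classification of the translation invariant stationary states follows. For a
Bernoulli initial state we also show that the final pair correlation satisfies
$\sum_{j=\kappa n+1}^{\kappa(n+1)}g(j)=\kappa\rho^2$ for $n\ge0$, where
$\kappa=2$, $6$, or $3$ according as $\rho\le1/2$, $1/2\le\rho\le2/3$, or
$\rho\ge2/3$. The case $\kappa=6$ was a conjecture of those authors.
\end{abstract}

\section{Introduction}\label{intro}

The discrete-time {\it facilitated totally asymmetric simple exclusion process}
(F-TASEP) is the map $U$ on $X=\{0,1\}^\Z$ which replaces, simultaneously, all
occurrences of $110$ by $101$. Here 1 stands for a particle and 0 for a hole.
We use the notation of Goldstein, Lebowitz, and Speer \cite{GLS}:
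$\eta\rng jk$ is the string $\eta(j)\cdots\eta(k)$, and $X_\rho$ consists of
the configurations whose averages over $[1,N]$ and over $[-N,-1]$ both tend to
$\rho$ as $N\to\infty$.

The model has low, intermediate, and high density phases, separated at
$\rho=1/2$ and $\rho=2/3$; for these in the language of traffic see \cite{GG}.
The main theorem of \cite{GLS}, announced in \cite{GLSshort}, gives the final
configuration reached from an arbitrary $\eta_0\in X_\rho$ in each phase. It is
stated there in three parts, Theorems 3.1, 4.1, and 5.6. Most of the work lies
in the last part, $1/2<\rho<2/3$. Its proof introduces two interlaced sequences
of moving sites, characterizes them by a system of inequalities, checks case by
case that the inequalities survive a time step, shows that the sites stop, and
then follows the relaxation of the configuration between them.

We replace this analysis by one observation. In the frame moving to the right
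with speed two, the height $u_t(k)$ at site $k$ and time $t$ satisfies
\[
u_t(k)=\med\bigl(u_0(k+2t),\;u_{t-1}(k),\;u_0(k+3t)+t\bigr),
\]
where $\med$ is the median. Thus the height at a site changes only when it is
pushed by one of two barriers, and both barriers are read from the initial
data. At intermediate density they recede to $-\infty$ and $+\infty$, so the
height freezes, at a value set by the last push. In the other two phases, after
a change of frame, one barrier recedes and a running maximum or minimum remains.

The closest earlier work besides \cite{GLS} is that of Takahashi, Matsukidaira,
Hara, and Feng \cite[Section 3.4]{TMHF}, where the model is called PCA4-3. They
have the one-step rule \eqref{onestep} in max--min form. They also state a
max--min formula for the solution at time $t$ and, on a ring, its large-time
forms, which correspond to \eqref{lowform}, \eqref{highform}, and
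\eqref{lastpush} below. The idea of solving the model by such a formula is
therefore theirs. They omit the proofs for this rule, referring instead to
those for a related rule, which take two appendices of manipulations with
nested maxima and minima. Our contribution is the recursion above, with its
proof of a few lines, and the direct passage from it to the final configuration
on $\Z$. The recursion is a discrete Skorokhod problem in a moving interval,
and the way we unroll it is familiar from that subject \cite{KLRS,BKR}. No
result of any of these papers is assumed below.

The recursion is proved in Section~\ref{prelim}. The main theorem is
Theorems~\ref{lowlimit}, \ref{highlimit}, and \ref{midlimit}, and
Theorem~\ref{markers} puts the last of these in the form given in \cite{GLS}.
The rest of the paper treats consequences. We recover the convergence of
translation invariant (TI) states, the description of the stationary ones (TIS
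states), and the correlation identities at low and high density
\cite[Theorem 2.5, Corollary 2.3(b), Theorems 3.6(b) and 4.3(d)]{GLS}. In
Theorem~\ref{six} we prove the identity conjectured for intermediate density in
\cite[Remark 5.12]{GLS}; we know of no earlier proof. We do not revisit the
other results of \cite{GLS}, such as the renewal and hidden Markov descriptions
of the final state.

\section{Preliminary considerations}\label{prelim}

\subsection{Height profiles}

A {\it profile} is a function $h:\Z\to\Z$ with steps $\pm1$ and
$h(k)\equiv k\bmod2$. As in \cite{GLS}, it encodes the configuration $\eta$ for
which $h(k)-h(k-1)=(-1)^{\eta(k)}$. With $h$ we always associate the tilted
profile
\begin{equation}\label{tilt}
f(k)=\tfrac12\bigl(3h(k)+k\bigr),
\end{equation}
which is $\frac32h^*(k)$ in the notation of \cite{GLS}. It is integer valued,
gains 2 at a hole, loses 1 at a particle, and satisfies $f(k)\equiv-k\bmod3$.
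To an initial configuration $\eta_0$ we assign the profile with $h_0(0)=0$. If
$\eta_0\in X_\rho$ then
\begin{equation}\label{slopes}
h_0(k)/k\to1-2\rho,\qquad f_0(k)/k\to2-3\rho\qquad(k\to\pm\infty).
\end{equation}

A jump from $k$ to $k+1$ raises $h(k)$ by 2, so $U$ acts on profiles by
\begin{equation}\label{onestep}
(Uh)(k)=\med\bigl(h(k),\;h(k-2),\;h(k+1)+1\bigr).
\end{equation}
Indeed, if $\eta(k+1)=1$ then the first and third entries agree. If
$\eta(k+1)=0$ then the third is $h(k)+2$, and the second exceeds $h(k)$ just
when $\eta(k-1)=\eta(k)=1$. The dynamics in the frames used in \cite{GLS} for
low, intermediate, and high density are
\[
\Ul h=Uh,\qquad(\Ui h)(k)=(Uh)(k+2),\qquad(\Uh h)(k)=(Uh)(k-1)-1.
\]

\begin{lemma}\label{key}
Let $h_0$ be any profile and let $u_t=(\Ui)^th_0$. Then for $t\ge1$ and
$k\in\Z$,
\begin{equation}\label{rec}
u_t(k)=\med\bigl(h_0(k+2t),\;u_{t-1}(k),\;h_0(k+3t)+t\bigr),
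\end{equation}
and the first entry does not exceed the third.
\end{lemma}

\begin{proof}
By \eqref{onestep}, $u_t(k)$ is the number nearest to $u_{t-1}(k)$ subject to
\begin{equation}\label{sandwich}
u_{t-1}(k+2)\le u_t(k)\le u_{t-1}(k+3)+1.
\end{equation}
Iterating gives $h_0(k+2t)\le u_t(k)\le h_0(k+3t)+t$. Say that there is a
{\it rise} at $(t,k)$ if $u_t(k)>u_{t-1}(k)$, and a {\it fall} if
$u_t(k)<u_{t-1}(k)$. It remains to show that $u_t(k)$ equals its lower bound at
a rise and its upper bound at a fall.

At a rise, $u_t(k)=u_{t-1}(k+2)$. If $t\ge2$ then by \eqref{sandwich}
\[
u_{t-1}(k+2)>u_{t-1}(k)\ge u_{t-2}(k+2),
\]
so there is also a rise at $(t-1,k+2)$. By induction $u_t(k)=h_0(k+2t)$.

At a fall, $u_t(k)=u_{t-1}(k+3)+1$. If $t\ge2$ then by \eqref{sandwich}
\[
u_{t-1}(k+3)<u_{t-1}(k)-1\le u_{t-2}(k+3),
\]
so there is also a fall at $(t-1,k+3)$. By induction $u_t(k)=h_0(k+3t)+t$.
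\end{proof}

The proof is a discrete version of following a characteristic of a conservation
law backward in time. From \eqref{rec}, by induction on $t$, we get the bounds
\begin{equation}\label{bounds}
\min_{0\le n\le t}\bigl(h_0(k+3n)+n\bigr)\le u_t(k)
\le\max_{0\le n\le t}h_0(k+2n).
\end{equation}

\subsection{The three phases}

Let $\Xl$ be the set of configurations avoiding $11$, $\Xm$ the set avoiding
$00$ and $111$, and $\Xh$ the set avoiding $00$ and $010$. On these sets the
median in \eqref{onestep} always equals its first, second, and third entry,
respectively. Their elements are thus fixed by $\Ul$, $\Ui$, and $\Uh$,
respectively, and any TI state carried by one of them is stationary. The next
result uses Theorems~\ref{lowlimit}, \ref{highlimit}, and \ref{midlimit}, whose
proofs do not depend on it.

\begin{theorem}\label{states}
For every TI state $\mu_0$, the state $\mu_t$ at time $t$ converges weakly to a
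TIS state $\mu_\infty$. If $\mu_0(X_\rho)=1$ then $\mu_\infty$ is carried by
$\Xl$ when $\rho\le1/2$, by $\Xm$ when $1/2\le\rho\le2/3$, and by $\Xh$ when
$\rho\ge2/3$. In particular, such a $\mu_0$ is stationary if and only if it is
itself carried by the corresponding set.
\end{theorem}

\begin{proof}
By the ergodic theorem almost every configuration has a density. After
conditioning we may assume that the density lies almost surely in one of the
three open regions, or equals one of $0$, $1/2$, $2/3$, $1$. A change of frame
does not affect a TI state, so the open regions are covered by the three
theorems just cited. At densities 0 and 1 the configuration is almost surely
constant.

Let $\rho=1/2$. By \eqref{slopes} and \eqref{bounds} we have $u_t(0)\le o(t)$,
whereas $h_0(3t)+t\sim t$. By \eqref{rec} there are only finitely many falls at
site 0, and hence only $o(t)$ rises there up to time $t$. For $\rho=2/3$ we
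have $u_t(0)\ge-o(t)$ and $h_0(2t)\sim-2t/3$, so there are finitely many rises
and $o(t)$ falls. In both cases, by bounded convergence, the probability
$\delta_t$ of a rise or fall at $(t,0)$ tends to 0 in the Ces\`aro sense. The
proof of Lemma~\ref{key} and translation invariance show that $\delta_t$ is
nonincreasing, so $\delta_t\to0$.

Now $\delta_{t+1}$ is the $\mu_t$-probability that $\eta\rng12=00$ or
$\eta\rng13=111$. Every limit point of $(\mu_t)$ is therefore a TI state
carried by $\Xm$, with mean occupation $\rho$. In $\Xm$, two consecutive sites
hold at least one particle and three hold at most two. The first bound must be
almost surely an equality if $\rho=1/2$, and the second if $\rho=2/3$. So the
limit point is unique: it is uniform on the translates of
$\cdots1010\cdots\in\Xl\cap\Xm$, or of $\cdots110110\cdots\in\Xm\cap\Xh$.
\end{proof}

When $\mu_0$ is the Bernoulli measure of density $\rho$ we write $\Pr$ for
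$\mu_0$, and $g(j)$ for the $\mu_\infty$-expectation of $\eta(0)\eta(j)$. The
identities in the abstract are equivalent to
\begin{equation}\label{sumrule}
\sum_{j=1}^{\kappa N}g(j)=\kappa N\rho^2\qquad\text{for all }N\ge1.
\end{equation}
They hold for $\rho\in\{0,1/2,2/3,1\}$, because any $\kappa$ consecutive sites
then contain exactly $\kappa\rho$ particles in the final state. In the open
regions we will show that the final number of particles in an interval of
length $\kappa N$ is independent of the occupation of a site adjacent to the
interval, which implies \eqref{sumrule}.

\section{The low density region}\label{low}

Throughout this section $0<\rho<1/2$.

\subsection{Evolution of a single configuration}

Let $\eta_0\in X_\rho$, let $h_t=(\Ul)^th_0$, and let $\eta_t$ be the
configuration encoded by $h_t$. Put
$P_t=\{p\mid h_t(p)>h_t(i)\text{ for all }i<p\}$. By \eqref{slopes}, $P_0$ is
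unbounded in both directions.

\begin{theorem}\label{lowlimit}
(a) For each $k$, $h_t(k)$ is nondecreasing in $t$ and eventually equal to
\begin{equation}\label{lowform}
h_\infty(k)=\max_{j\ge0}h_0(k-2j).
\end{equation}
(b) The set $P_t$ is the same for all $0\le t\le\infty$. If $p<p'$ are
consecutive points of it, then $\eta_\infty\rng{p+1}{p'}=(10)^n0$ for some
$n\ge0$.
\end{theorem}

\begin{proof}
(a) Monotonicity holds because $Uh\ge h$. Define $h_\infty$ by \eqref{lowform};
the maximum exists by \eqref{slopes}. Since $h_t(k)=u_t(k-2t)$, \eqref{rec}
reads
\[
h_t(k)=\med\bigl(h_0(k),\;h_{t-1}(k-2),\;h_0(k+t)+t\bigr).
\]
By induction $h_t\le h_\infty$. The third entry tends to $+\infty$, so for each
$k$ and all large $t$ we have $h_t(k)=\max(h_0(k),h_{t-1}(k-2))$. Using this at
$k,k-2,\dots,k-2j$, where $j$ attains the maximum in \eqref{lowform}, gives
$h_t(k)\ge h_\infty(k)$ for large $t$.

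(b) Let $R(k)=\max_{i\le k}h_0(i)$. Since $h_0\le h_t\le R$, every $h_t$ has
running maximum $R$, and $P_t$ is the set of sites at which $R$ increases. The
profile $h_0$ takes both values $R(k)$ and $R(k)-1$ on $(-\infty,k]$, so
$h_\infty(k)$ is whichever of them has the parity of $k$. Thus, with $r=R(p)$,
the values of $h_\infty$ from $p$ to $p'$ are $r$, then some repetitions of
$r-1,r$, and finally $r+1$.
\end{proof}

\subsection{A Bernoulli initial distribution}

\begin{theorem}\label{two}
For $N\ge1$, $\eta_\infty(0)$ is independent of
$\sum_{j=1}^{2N}\eta_\infty(j)$. Hence \eqref{sumrule} holds with $\kappa=2$.
\end{theorem}

\begin{proof}
The variable $D(k)=h_\infty(k)-h_0(k)$ depends only on the $\eta_0(j)$ with
$j\le k$, and its law does not depend on $k$. Now $h_\infty(0)=D(0)$ and
$h_\infty(-1)=D(-1)+2\eta_0(0)-1$, so for even $y$,
\[
\Pr(h_\infty(-1)\ge y+1)
=\rho\Pr(h_\infty(0)\ge y)+(1-\rho)\Pr(h_\infty(0)\ge y+2).
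\]
Subtracting $\Pr(h_\infty(0)\ge y+2)$ from both sides leaves
\[
\Pr(h_\infty(0)=y,\ \eta_\infty(0)=1)=\rho\Pr(h_\infty(0)=y).
\]
So $\eta_\infty(0)$ has mean $\rho$, and $\eta_\infty(0)$, $h_\infty(0)$, and
$(\eta_0(j))_{j\ge1}$ are mutually independent. The last two determine
$h_\infty(2N)=\max(h_\infty(0),h_0(2),\dots,h_0(2N))$, and with it the number
of particles in $[1,2N]$.
\end{proof}

\section{The high density region}\label{high}

Now let $2/3<\rho<1$, $\eta_0\in X_\rho$, and $h_t=(\Uh)^th_0$, and put
$Q_t=\{q\mid f_t(q)<f_t(i)\text{ for all }i<q\}$. By \eqref{slopes}, $Q_0$ is
unbounded in both directions.

\begin{theorem}\label{highlimit}
(a) For each $k$, $f_t(k)$ is nonincreasing in $t$ and eventually equal to
\begin{equation}\label{highform}
f_\infty(k)=\min_{j\ge0}f_0(k-3j).
\end{equation}
(b) The set $Q_t$ is the same for all $0\le t\le\infty$. If $q<q'$ are
consecutive points of it, then $\eta_\infty\rng{q+1}{q'}=(011)^n1$ for some
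$n\ge0$.
\end{theorem}

\begin{proof}
(a) Monotonicity holds because $\Uh h\le h$, by \eqref{onestep}. Define
$f_\infty$ by \eqref{highform}. Since $h_t(k)=u_t(k-3t)-t$, \eqref{rec} reads
\[
f_t(k)=\med\bigl(f_0(k-t)-t,\;f_{t-1}(k-3),\;f_0(k)\bigr).
\]
By induction $f_t\ge f_\infty$. The first entry is asymptotic to $-3(1-\rho)t$,
so for each $k$ and all large $t$ we have $f_t(k)=\min(f_{t-1}(k-3),f_0(k))$.
Iterating as before gives $f_t(k)\le f_\infty(k)$ for large $t$.

(b) Let $R(k)=\min_{i\le k}f_0(i)$. Since $R\le f_t\le f_0$, $Q_t$ is the set of
sites at which $R$ decreases. As $f_0$ descends from $+\infty$ by unit steps, it
takes the values $R(k)$, $R(k)+1$, and $R(k)+2$ on $(-\infty,k]$, and
$f_\infty(k)$ is the one congruent to $-k$ modulo 3. Thus, with $r=R(q)$, the
values of $f_\infty$ from $q$ to $q'$ are $r$, then some repetitions of
$r+2,r+1,r$, and finally $r-1$.
\end{proof}

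\begin{theorem}\label{three}
For a Bernoulli initial state and $N\ge1$, $\eta_\infty(0)$ is independent of
$\sum_{j=1}^{3N}\eta_\infty(j)$. Hence \eqref{sumrule} holds with $\kappa=3$.
\end{theorem}

\begin{proof}
By \eqref{highform}, $h_\infty(k)-h_0(k)$ again depends only on the $\eta_0(j)$
with $j\le k$. The proof of Theorem~\ref{two} therefore applies, with
$f_\infty(3N)=\min(f_\infty(0),f_0(3),\dots,f_0(3N))$ in the last step.
\end{proof}

\section{The intermediate density region}\label{mid}

In this section $1/2<\rho<2/3$ and $h_t=(\Ui)^th_0=u_t$.

\subsection{Evolution of a single configuration}

Call a profile {\it admissible} if $h(k)\to\mp\infty$ and $f(k)\to\pm\infty$ as
$k\to\pm\infty$. By \eqref{slopes}, this includes the profile of every
configuration in $X_\rho$. For an admissible profile and $y\in\Z$, let $a(y)$
be the last site at which $h\ge y$, so that $h(a(y))=y$, and set
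\begin{equation}\label{Zc}
Z(y)=\min_{r\ge a(y)}f(r),\qquad c(y)=2Z(y)-3y+4.
\end{equation}
The function $Z$ is nonincreasing, and $Z(y)\to\mp\infty$ as $y\to\pm\infty$.

\begin{theorem}\label{midlimit}
Let $h_0$ be admissible, and define $Z$ and $c$ from $h_0$. For each $k$,
$h_t(k)$ is eventually constant, and for $y\equiv k\bmod2$ its final value
satisfies
\begin{equation}\label{midform}
h_\infty(k)\ge y\iff k\le c(y).
\end{equation}
Consequently $c(y)$ is the last site at which $h_\infty\ge y$, and
$\eta_\infty$ is given by
\begin{equation}\label{word}
\eta_\infty\rng{c(y)+1}{c(y-1)}=110\,(10)^{Z(y-1)-Z(y)},\qquad y\in\Z.
\end{equation}
\end{theorem}

\begin{proof}
The first and third entries in \eqref{rec} tend to $-\infty$ and $+\infty$,
while $h_t(k)$ stays bounded by \eqref{bounds}. So $h_t(k)$ is eventually
constant.

By \eqref{rec}, $h_t(k)\ge y$ if and only if either $h_0(k+2t)\ge y$, or both
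$h_{t-1}(k)\ge y$ and $h_0(k+3t)+t\ge y$. Unroll this down to time 0, starting
from a large $t$. Since $h_0(k+2m)<y\le h_0(k+3m)+m$ for all large $m$, we get
\begin{equation}\label{lastpush}
h_\infty(k)\ge y\iff
\begin{array}{l}
\text{for some $n\ge0$, }\ h_0(k+2n)\ge y\text{ and}\\
h_0(k+3m)+m\ge y\text{ for all }m>n.
\end{array}
\end{equation}
Only the largest $n$ with $h_0(k+2n)\ge y$ need be tried. So define $n\in\Z$ by
$a(y)=k+2n$, and put $z=(3y+k)/2$. Then $f_0(a(y))=z+n$, and \eqref{midform}
becomes
\[
\bigl[\,n\ge0\text{ and }f_0(k+3m)\ge z\text{ for all }m>n\,\bigr]
\iff Z(y)\ge z-2.
\]
Assume the left side. Since $f_0$ loses at most 1 per site, it is at least $z$
on $[k+2n,k+3n]$, and at least $z-2$ from there on. Conversely, assume the
right side. The two sites following $a(y)$ are occupied, so
$z+n-2\ge Z(y)\ge z-2$ and $n\ge0$. For $m>n$, $f_0(k+3m)$ is at least $z-2$
and congruent to $z$ modulo 3, hence at least $z$. This proves \eqref{midform}.

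Finally, $c(y)\equiv y\bmod2$ and $c(y-1)-c(y)=3+2(Z(y-1)-Z(y))\ge3$. By
\eqref{midform}, $h_\infty$ equals $y$ at $c(y)$ and alternates between $y-1$
and $y-2$ on $(c(y),c(y-1)]$. The remaining assertions follow.
\end{proof}

This determines the final configuration. We now translate the answer into the
variables used in \cite[Definition 5.1 and Theorem 5.6]{GLS}.

\begin{definition}\label{pq}
For an admissible profile let $A=\{a(y)\mid y\in\Z\}$ and
$B=\{b\mid f(b)<f(r)\text{ for all }r>b\}$. A point of $A$ is followed by a
particle and a point of $B$ by a hole, so these sets are disjoint. Read from
left to right, $A\cup B$ splits into alternating finite runs of points of $A$
and of $B$. The first points of these runs are denoted $p_k\in A$ and
$q_k\in B$, with $p_k<q_k<p_{k+1}$. For the profile $h_t$ we write $p_{t,k}$
and $q_{t,k}$.
\end{definition}

\begin{theorem}\label{markers}
Let $h_0$ be admissible. Then so is $h_t$ for $0\le t\le\infty$, and the
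indices can be chosen so that $y_k=h_t(p_{t,k})$ and $z_k=f_t(q_{t,k})$ do not
depend on $t$. For each $k$ and all large $t$,
\begin{equation}\label{pqinf}
p_{t,k}=p_{\infty,k}=2z_k-3y_k+4,\qquad
q_{t,k}=q_{\infty,k}=2z_k-3y_{k+1}+3.
\end{equation}
Moreover, with $n_k=z_k-z_{k-1}$ and $m_k=y_k-y_{k+1}$,
\begin{equation}\label{blocks}
\eta_\infty\rng{q_{\infty,k-1}+1}{p_{\infty,k}-1}=(01)^{n_k},\qquad
\eta_\infty\rng{p_{\infty,k}}{q_{\infty,k}}=(011)^{m_k}.
\end{equation}
\end{theorem}

\begin{proof}
For finite $t$, $h_t-h_0$ is bounded, so $h_t$ is admissible. So is $h_\infty$,
because in \eqref{word} both blocks $110$ and $10$ occur infinitely often in
each direction. All these profiles evolve to the same limit $h_\infty$, and by
Theorem~\ref{midlimit} the limit determines $c$. Hence they all have the same
function $Z$.

In any admissible profile, the first point of $B$ after $a(y)$ is the last site
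at which $f\le Z(y)$, and there $f=Z(y)$. It precedes $a(y-1)$ exactly when
$Z(y-1)>Z(y)$. So if $\cdots>y_k>y_{k+1}>\cdots$ are the levels $y$ with
$Z(y)>Z(y+1)$, and $z_k=Z(y_k)$, then
\[
p_{t,k}=\max\{r\mid h_t(r)\ge y_k\},\qquad
q_{t,k}=\max\{r\mid f_t(r)\le z_k\},
\]
with $h_t(p_{t,k})=y_k$ and $f_t(q_{t,k})=z_k$. By \eqref{bounds},
$h_t(r)\le\max_{s\ge r}h_0(s)$ and $f_t(r)\ge\min_{s\ge r}f_0(s)$, so these two
sites have an upper bound $J$ independent of $t$. They equal $p_{\infty,k}$ and
$q_{\infty,k}$ as soon as $h_t=h_\infty$ on $[p_{\infty,k},J]$.

By Theorem~\ref{midlimit}, $p_{\infty,k}=c(y_k)$, this site is empty, and
\[
\eta_\infty\rng{p_{\infty,k}+1}{p_{\infty,k+1}}=(110)^{m_k}(10)^{n_{k+1}}.
\]
Since $f_\infty(p_{\infty,k})=z_k+2$, the last visit of $f_\infty$ to $z_k$ is
at the second letter of the last block $110$ of this string. Thus
$q_{\infty,k}=p_{\infty,k}+3m_k-1$, which gives \eqref{pqinf} and
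\eqref{blocks}.
\end{proof}

\begin{remark}
Substituting $y_k=h_0(p_{0,k})$ and $2z_k=3h_0(q_{0,k})+q_{0,k}$ in
\eqref{pqinf} gives the formulas of \cite[Theorem 5.6]{GLS}. (In the summary
following that theorem, the height difference for $m_k$ is misprinted with the
opposite sign.)
\end{remark}

\subsection{A Bernoulli initial distribution}

As in Theorem~\ref{two}, we compare the final heights at two adjacent sites by
conditioning on one site of $\eta_0$. That site now has a random position,
given by the last visit of $h_0$ to a level. The device is related to the
insertion of an extra site in \cite[Lemma 3.5]{GLS}.

\begin{theorem}\label{six}
For $N\ge1$, $\eta_\infty(1)$ is independent of
$\sum_{j=-6N+1}^0\eta_\infty(j)$. Hence \eqref{sumrule} holds with $\kappa=6$.
\end{theorem}

\begin{proof}
Write $h=h_0$, fix even integers $y$ and $y'$, and let
$G=\{h_\infty(-6N)\ge y'\}$. We will show that
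\begin{equation}\label{heat}
\begin{split}
\Pr(G,\,h_\infty(1)\ge y+1)={}&(1-\rho)\Pr(G,\,h_\infty(0)\ge y)\\
&+\rho\Pr(G,\,h_\infty(0)\ge y+2).
\end{split}
\end{equation}
Subtracting $\Pr(G,\,h_\infty(0)\ge y+2)$ then gives
\[
\Pr(G,\,h_\infty(0)=y,\,\eta_\infty(1)=0)=(1-\rho)\Pr(G,\,h_\infty(0)=y).
\]
So $\eta_\infty(1)$ has mean $\rho$ and is independent of the pair
$(h_\infty(-6N),h_\infty(0))$, and the theorem follows.

Since $\eta_\infty$ avoids $111$, we have $h_\infty(0)\ge h_\infty(-6N)-2N$. If
$y'>y+2N$, then $G$ forces $h_\infty(0)\ge y+2$, and both sides of \eqref{heat}
equal $\Pr(G)$. Assume therefore that $y'\le y+2N$.

Let $(k,w)$ be any of $(1,y+1)$, $(0,y)$, $(0,y+2)$. Taking the largest $n$ in
\eqref{lastpush}, we see that $\{h_\infty(k)\ge w\}$ is almost surely the
disjoint union over $n\ge0$ of the events
$E_n(k,w)=\{h(k+2n)=w\}\cap T_n(k)$, where
\[
T_n(k)=\{h(k+2m)<h(k+2n)\le h(k+3m)+m\ \text{ for all }m>n\}.
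\]
The event $T_n(k)$ depends only on the $\eta_0(j)$ with $j>k+2n$, and its
probability $\pi_n$ does not depend on $k$. Because $h$ has steps $\pm1$, on
each of the three events $E_n(k,w)$ we have
\begin{align}
h(2m)&\le y\le h(2n)&&\text{for }m>n,\label{first}\\
h(3m)+m&\ge y&&\text{for }3m>2n.\label{second}
\end{align}
(For $m\le n$, \eqref{second} follows from $h(3m)\ge h(2n)-(3m-2n)$.)

By \eqref{lastpush}, $G$ occurs just when some $i\ge0$ satisfies
\begin{equation}\label{witness}
h(2i-6N)\ge y'\quad\text{and}\quad h(3l-6N)+l\ge y'\ \text{ for all }l>i.
\end{equation}
On $E_n(k,w)$ the conditions with $3l-6N>2n$ hold automatically, by
\eqref{second} with $m=l-2N$ and the assumption $y'\le y+2N$. They include all
those with $l>n+3N$. So by \eqref{first}, if some $i>n+3N$ satisfies
\eqref{witness}, then so does $i=n+3N$. Let $G_n$ be the event that some
$i\in[0,n+3N]$ satisfies \eqref{witness}, with $l$ restricted by $3l-6N\le2n$.
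We have shown that $G$ coincides with $G_n$ on each of the three events
$E_n(k,w)$. Since $G_n$ depends only on the $\eta_0(j)$ with $j\le2n$,
\[
\Pr(G,\,h_\infty(k)\ge w)=\sum_{n\ge0}\pi_n\Pr(G_n,\,h(k+2n)=w).
\]
Finally, conditioning on $\eta_0(2n+1)$ gives
\begin{align*}
\Pr(G_n,\,h(2n+1)=y+1)={}&(1-\rho)\Pr(G_n,\,h(2n)=y)\\
&+\rho\Pr(G_n,\,h(2n)=y+2).
\end{align*}
Multiplying by $\pi_n$ and summing over $n$ proves \eqref{heat}.
\end{proof}

\end{document}
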